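\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ord}{ord}

\title[Reduction operators of reaction-diffusion equations]{Lie symmetries and reduction operators of variable coefficient semilinear reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\allowdisplaybreaks

\begin{abstract}
We classify all regular reduction operators (nonclassical symmetries) of the equations $u_t=u_{xx}+h(x)B(u)$ with arbitrary analytic $h$ and nonlinear analytic $B$. Those inequivalent to Lie symmetries form ten families. We also complete the known group classification of this class, which lacks an equation with symmetry algebra $\mathfrak{sl}(2,\mathbb R)$.
\end{abstract}

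\maketitle

\section{Introduction}

Many exact solutions of nonlinear diffusion equations come from reductions to ordinary differential equations (ODEs). Lie's method obtains them from vector fields that preserve the whole solution set. Bluman and Cole~\cite{BC} observed that it suffices to preserve the system formed by the equation and the invariant surface condition. Such vector fields are called nonclassical symmetries or \emph{reduction operators}. They include Lie symmetries, but their determining equations are nonlinear, and complete classifications exist for only a few classes (see the overview in~\cite{VBZS}).

We study the class
\begin{equation}\label{eq}
u_t=u_{xx}+h(x)B(u),\qquad hB_{uu}\neq0.
\end{equation}
Vaneeva and Zhalij~\cite{VZ} classified its Lie symmetries and named its nonclassical symmetries as the next problem.

To our knowledge, that problem has been solved only for subclasses. The case of constant $h$ was settled in~\cite{AHB,CM}. Ivanova and Sophocleous~\cite{IS} settled the case $B=u^2(1-u)$, continuing~\cite{BH}. Vaneeva, Popovych and Sophocleous~\cite{VPSp,VPSe} constructed families of operators for power and exponential sources. For power sources they derived the time-independent operators and, in the cubic case, a system of ODEs for operators of a special type; they left the general solution open. Further families for sources depending on $x$ are given in~\cite{HN}, and related solutions with an arbitrary nonlinearity in~\cite{Pol}.

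Here we solve the problem for the whole class~\eqref{eq}, for all operators with a nonzero coefficient of $\p_t$ (Theorem~\ref{main}). Instead of eliminating unknowns directly, we regard the jets of solutions of the determining system as points of an algebraic variety and study that variety at infinity. We also show that the list of Lie symmetries in~\cite{VZ} is incomplete and supply the missing case (Theorem~\ref{lie}). Throughout, all functions are real-analytic and all statements are local near a generic point.

Section~2 contains the equivalence transformations and the determining equations. Section~3 treats Lie symmetries, and Section~4 treats the other reduction operators.

\section{Equivalence transformations and determining equations}

By~\cite[Theorem~2.1]{VZ}, the equivalence group $G^\sim$ of~\eqref{eq} is given by
\[
\tilde t=\delta_1^2t+\delta_2,\quad \tilde x=\delta_1x+\delta_3,\quad \tilde u=\delta_4u+\delta_5,\quad
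\tilde h=\frac{\delta_4}{\delta_1^2\delta_0}h,\quad \tilde B=\delta_0B,
\]
with constants $\delta_j$ such that $\delta_0\delta_1\delta_4\ne0$.

A vector field $Q=\tau\p_t+\xi\p_x+\eta\p_u$ is a reduction operator of~\eqref{eq} if $Q^{(2)}(u_t-u_{xx}-hB)$ vanishes by virtue of~\eqref{eq}, of $\tau u_t+\xi u_x=\eta$ and of the derivatives of the latter equation. Operators differing by a nonvanishing factor are equivalent. For $\tau=0$, solving the determining equation is equivalent to solving~\eqref{eq} itself~\cite{ZL98}. As usual, we therefore classify the \emph{regular} operators, those with $\tau\ne0$, and set $\tau=1$. With $F=hB$, the determining equations are
\begin{gather}
\xi_{uu}=0,\qquad \eta_{uu}=2\xi_{xu}-2\xi\xi_u,\label{d1}\\
\xi_t-\xi_{xx}+2\xi\xi_x+2\eta_{xu}-2\xi_u\eta+3\xi_uF=0,\label{d2}\\
\eta_t-\eta_{xx}+2\xi_x\eta+(\eta_u-2\xi_x)F-\xi F_x-\eta F_u=0.\label{d3}
\end{gather}

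\begin{lem}\label{crit}
A regular reduction operator is equivalent to a Lie symmetry if and only if $\xi_u=\xi_{xx}=0$.
\end{lem}

\begin{proof}
The determining equations for Lie symmetries are $\tau=\tau(t)$, $\xi_u=\eta_{uu}=0$,
\[
2\xi_x=\tau_t,\quad 2\eta_{xu}=-\xi_t,\quad \eta_t-\eta_{xx}+(\eta_u-\tau_t)F-\xi F_x-\eta F_u=0.
\]
Hence the condition is necessary. If it holds, choose $\tau(t)\neq0$ with $\tau_t=2\xi_x\tau$. Then the above equations for $\tau Q$ reduce to~\eqref{d1}--\eqref{d3}.
\end{proof}

Let $\xi_u=0$. Then $\eta=a(t,x)u+b(t,x)$. Put
\[
k=h_x/h,\qquad \rho=k\xi+2\xi_x,\qquad L=\p_t-\p_x^2+2\xi_x.
\]
Equations~\eqref{d2} and~\eqref{d3} become
\begin{gather}
\xi_t=\xi_{xx}-2\xi\xi_x-2a_x,\label{bur}\\
(au+b)B_u+(\rho-a)B=h^{-1}(u\,La+Lb).\label{cl}
\end{gather}

\begin{lem}\label{types}
If $\eta=0$, then~\eqref{cl} means that $\rho=0$; we call this type {\rm(G)}. If $\eta\ne0$, then up to $G^\sim$-equivalence~\eqref{cl} holds exactly in the following cases, where $\beta$ is a constant and $m\ne0,1,2$:
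\[
\begin{array}{llll}
{\rm(P)}& B=u^m+\beta u,& b=0,\ \rho=(1-m)a,& La=(1-m)\beta ha;\\
{\rm(S)}& B=u^2+\beta,& \rho=-a,& La=2hb,\ \ Lb=-2\beta ha;\\
{\rm(L)}& B=u\ln u,& b=0,\ \rho=0,& La=ha;\\
{\rm(E)}& B=e^u+\beta,& a=0,\ \rho=-b,& Lb=-\beta hb.
\end{array}
\]
\end{lem}

\begin{proof}
If $B$ is quadratic, we normalize it to $u^2+\beta$ and split~\eqref{cl}, which gives~(S). Otherwise we use the second $u$-derivative of~\eqref{cl},
\[
(au+b)B_{uuu}+(\rho+a)B_{uu}=0.
\]
It shows that $B_{uu}/B_{uuu}$ is affine in $u$. Up to $G^\sim$ there are two possibilities.

In the first, $B=e^u+\beta_1u+\beta_0$, $a=0$ and $\rho=-b$. The coefficient of $u$ in~\eqref{cl} gives $\beta_1=0$, and the free term gives~(E).

In the second, $B_{uu}$ is proportional to $u^{m-2}$ with $m\neq2$, $b=0$ and $\rho=(1-m)a$. Thus $B-\beta u-\beta_0$ equals $u^m$, or $u\ln u$ if $m=1$, or $\ln u$ if $m=0$. For $m=0$ the free term of~\eqref{cl} gives $a=0$, a contradiction. For $m\ne0$ it gives $\beta_0=0$, and the coefficient of $u$ gives (P) or~(L). In the case (L) the constant $\beta$ is removed by scaling~$u$.
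\end{proof}

\section{Lie symmetries}

\begin{thm}\label{lie}
Table~1 is a complete group classification of the class~\eqref{eq}.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\textbf{Table 1.} Lie symmetries of $u_t=u_{xx}+h(x)B(u)$.\\[1ex]
\begin{tabular}{|c|c|c|l|}
\hline
no.&$B$&$h$&\hfil Basis of the maximal invariance algebra\\ \hline
0&$\forall$&$\forall$&$\p_t$\\
1&$\forall$&$\delta x^{-2}$&$\p_t,\ 2t\p_t+x\p_x$\\
2&$\forall$&$\delta$&$\p_t,\ \p_x$\\
3&$u^m$&$\delta x^s$&$\p_t,\ (m-1)(2t\p_t+x\p_x)-(s+2)u\p_u$\\
4&$u^m$&$\delta e^x$&$\p_t,\ (1-m)\p_x+u\p_u$\\
5&$u^m$&$\delta$&$\p_t,\ \p_x,\ (m-1)(2t\p_t+x\p_x)-2u\p_u$\\
6&$e^u$&$\delta x^s$&$\p_t,\ 2t\p_t+x\p_x-(s+2)\p_u$\\
7&$e^u$&$\delta e^{\pm x^2}$&$\p_t,\ \p_x\mp2x\p_u$\\
8&$e^u$&$\delta$&$\p_t,\ \p_x,\ 2t\p_t+x\p_x-2\p_u$\\
9&$u\ln u$&$\delta$&$\p_t,\ \p_x,\ e^{\delta t}u\p_u,\ e^{\delta t}(\p_x-\frac\delta2xu\p_u)$\\ \hline
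10&$u\ln u$&$-2x^{-2}$&$\p_t,\ 2t\p_t+x\p_x,\ 4t^2\p_t+4tx\p_x-x^2u\p_u$\\ \hline
\end{tabular}\\[1ex]
\parbox{118mm}{\small Here $\delta=\pm1$, $m\ne0,1$ and $s\neq0$. Cases 0--9 are those of~\cite{VZ}. As there, the equations with $B=e^u+\beta$ are also reduced by transformations $u\mapsto u+\varphi(x)$.}
\end{center}

\begin{proof}
By adding a multiple of $\p_t$ we may assume that a given Lie symmetry has $\tau\ne0$, so Lemma~\ref{types} applies. In particular, the sources $\ln u+\beta u+\beta_0$, which are not considered in~\cite{VZ}, are of type~(G). The types (G), (P), (S) and (E) were treated in~\cite[Section~3, parts I, II.1, II.2]{VZ}, with the help of~\cite{VPS}. They give Cases 0--8.

For the type (L), a Lie symmetry has the components $\tau(t)$, $\xi=\frac12\tau_tx+\chi(t)$ and $au$, where
\[
a=-\tfrac18\tau_{tt}x^2-\tfrac12\chi_tx+\psi(t)\ne0,\qquad \xi h_x+\tau_th=0,\qquad a_t-a_{xx}=ha.
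\]
If $\xi=0$, the last equation shows that $h$ is constant. If $\xi\ne0$, the middle equation shows that either $h$ is constant or, after a shift of $x$, $h=cx^{-2}$ and $\chi=0$. Constant $h$ gives Case~9. For $h=cx^{-2}$ the last equation splits into
\[
\psi=0,\qquad \tau_{ttt}=0,\qquad (c+2)\tau_{tt}=0.
\]
Since $a\neq0$, we get $c=-2$, which is Case~10.
\end{proof}

Case 10 contradicts the assertion in~\cite[part II.3]{VZ} that $h_x\ne0$ forces $\tau_{tt}=0$. It is the only case with a simple symmetry algebra. As a direct check, if $u$ solves $u_t=u_{xx}-2x^{-2}u\ln u$, then so does $e^{-x^2/(4t)}u(-1/t,x/t)$.

\section{Reduction operators}

\begin{thm}\label{main}
Up to $G^\sim$-equivalence, the regular reduction operators $Q=\p_t+\xi\p_x+\eta\p_u$ of equations~\eqref{eq} that are inequivalent to Lie symmetries are exactly those of Tables~2 and~3.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.25}
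\textbf{Table 2.} Operators $\p_t+\xi(x)\p_x+(a(x)u+b(x))\p_u$ with\\
$\xi'=\xi^2+2a+c$, \ $\xi h'=(\rho-2\xi')h$, \ $\xi''\ne0$, \ $c={\rm const}$.\\[1ex]
\begin{tabular}{|c|c|c|l|}
\hline
no.&$B$&$\rho$&\hfil Equations for $a$ and $b$\\ \hline
1&$\forall$&$0$&$a=b=0$\\
2&$u^m+\beta u$&$(1-m)a$&$a''=2\xi'a+(m-1)\beta ha,\ \ b=0$\\
3&$u^2+\beta$&$-a$&$a''=2\xi'a-2hb,\ \ b''=2\xi'b+2\beta ha$\\
4&$u\ln u$&$0$&$a''=2\xi'a-ha,\ \ b=0$\\
5&$e^u+\beta$&$-b$&$a=0,\ \ b''=2\xi'b+\beta hb$\\ \hline
\end{tabular}\\[3ex]
\textbf{Table 3.} Additional operators for cubic sources.\\[1ex]
{\small\begin{tabular}{|c|c|c|c|c|}
\hline
no.&$B$&$h$&$\xi$&$\eta$\\ \hline
6&$u^3$&$\pm e^{2x}$&$2-\frac3{\sqrt2}T\bigl(\frac{x-2t}{\sqrt2}\bigr)$&$-(\xi+\xi_x)u$\\
7&$u^3+\beta_1u+\beta_2$&$-2$&$\pm3u$&$-3B$\\
8&$u^3$&$-2e^{2x}$&$2\pm3e^xu$&$-3e^{2x}u^3\mp3e^xu^2-\frac12u$\\
9&$u^2(u-1)$&$-2x^{-2}$&$(3u-3)/x$&$-3u(u-1)^2/x^2$\\
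10&$u(u^2-3u+1)$&$-2x^{-2}$&$(3u-5)/x$&$-u(3u^2-12u+10)/x^2$\\ \hline
\end{tabular}}\\[1ex]
{\small Here $m\ne0,1,2$, and $T$ is $\tanh$ or $\coth$.}
\end{center}

Each row of Table~2 is a system of ODEs in normal form, solvable for arbitrary initial data with $\xi h\ne0$. In Case~1 we have $h=\delta\xi^{-2}$ with a constant $\delta\neq0$, and $\xi$ is equivalent to one of $-1/x$, $\tan x$, $-\tanh x$, $-\coth x$. The ansatz $u=\varphi(\int dx/\xi-t)$ then gives $\varphi''-c\varphi'+\delta B(\varphi)=0$. If $B$ is neither cubic nor equivalent to a source of Cases 2--5, these four coefficients $h$ are the only ones admitting non-Lie regular operators.

Several of the operators are known. Case~1 for the Huxley source and Case~9 are in~\cite{IS}, see also~\cite{BH}. Cases 2 and 5 belong to the families of~\cite{VPSp,VPSe}. Case~7 is in~\cite{AHB,CM}. Cases 6 and 8 are the images of operators of constant coefficient equations~\cite{CM,VPSp} under the transformation $\tilde x=x-2t$, $\tilde u=e^xu$ of~\cite{VPS}. The main content of the theorem is that there are no other operators.

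We have not found Case~10 in the literature. It gives the rational solutions
\[
u=xW_x/W,\qquad W=C_1(x^4+20tx^2-20t^2)+C_2(x^2-2t)+C_3,
\]
of $u_t=u_{xx}-2x^{-2}u(u^2-3u+1)$. Indeed, with $D=x\p_x$ we have $D(D-2)(D-4)W=0$ and $x^2W_t=(3D^2-7D)W$. Hence
\begin{gather*}
D^2u+(3u-6)Du+u^3-6u^2+8u=0,\\
x^2u_t=3D^2u+(6u-13)Du-6u^2+14u.
\end{gather*}
Subtracting twice the first relation from the second gives the equation. Subtracting it three times gives the invariant surface condition.

The rest of this section is the proof of Theorem~\ref{main}. Part I treats $\xi_u\ne0$. For $\xi_u=0$, Table~2 is the time-independent form of~\eqref{bur} and of Lemma~\ref{types}. By Lemma~\ref{crit}, it then remains to show that $\xi_{xx}\ne0$ forces $Q$ to be independent of $t$, except in Case~6. This is done in parts II--VI.

\medskip\noindent{\bf I. Operators with $\xi_u\neq0$.}
By~\eqref{d1}, $\xi$ is affine and $\eta$ is cubic in $u$. By~\eqref{d2}, $B$ is cubic, and we may take $B=u^3+\beta_1u+\beta_2$. Put $\xi_u=3\sigma$. The coefficients of $u^3,\dots,u^0$ in~\eqref{d2} give successively $h=-2\sigma^2$ and
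\begin{equation}\label{cub}
\xi=3\sigma u+2s,\quad
\eta=-3\sigma^2u^3-3\sigma su^2-\Bigl(\frac{s'+s^2}2+3p\Bigr)u-\frac{G+6q}{2\sigma},
\end{equation}
where
\[
s=\sigma'/\sigma,\quad p=\beta_1\sigma^2,\quad q=\beta_2\sigma^3,\quad G=s''-2ss'+4sp.
\]
In~\eqref{d3} the coefficients of $u^5,\dots,u^2$ now vanish identically. The coefficient of $u$ gives~\eqref{c1}, and the free term, after elimination of $G'$ and $G''$, gives~\eqref{c2}:
\begin{gather}
G'=2sG-4s^2s'-16s^2p-36sq,\label{c1}\\
\bigl(\tfrac32(s'+s^2)+p\bigr)G+4ss'(s'+s^2)+8sp(2s'+s^2)+3q(5s'+11s^2)=0.\label{c2}
\end{gather}
For $\beta_2=0$ this is a special case of the system derived in~\cite{VPSp}.

\emph{If $p=q=0$, then $s$ is constant}, even for complex solutions. Indeed, \eqref{c2} becomes $(s'+s^2)(3G+8ss')=0$. If $s'=-s^2$, then~\eqref{c1} gives $s=0$. If $3G=-8ss'$, then $s''=-\frac23ss'$, and~\eqref{c1} gives $s'(6s'-25s^2)=0$. Together these imply $s'=0$. Thus $\beta_1=\beta_2=0$ leads to Cases 7 and~8.

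Let $(\beta_1,\beta_2)\ne(0,0)$. The definitions of $s$ and $G$, with~\eqref{c1}, define a polynomial vector field on the space $\mathbb C^4$ of points $(\sigma,s,s',G)$. It is homogeneous for the weights $1,1,2,3$. Hence the common zeros of~\eqref{c2} and all its derivatives form a weighted cone, whose irreducible components are invariant under the flow. Let $Y$ be a component containing our solution. We claim that $\dim Y=1$.

Suppose that $\dim Y\ge2$. By the previous computation, $Y\cap\{\sigma=0\}$ lies in the $s$-axis. So $\dim Y=2$, and the projective curve defined by $Y$ passes through $(0:1:0:0)$. Along a branch through this point, $r=s'/s^2$ and $g=G/s^3$ are Puiseux series in $\epsilon=\sigma/s$ that vanish at $\epsilon=0$.

Let $\kappa>0$ be the least order of the four series $r$, $g$, $\beta_1\epsilon^2$, $\beta_2\epsilon^3$. Let $r_0,g_0,p_0,q_0$ be their coefficients of $\epsilon^\kappa$; these are not all zero. Since $\epsilon'=s\epsilon(1-r)$, the definition of $G$, \eqref{c1} and~\eqref{c2} give
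\begin{gather*}
(\kappa-2)r_0=g_0-4p_0,\qquad (\kappa-2)g_0=-4r_0-16p_0-36q_0,\\
\tfrac32g_0+4r_0+8p_0+33q_0=0.
\end{gather*}
There are three possibilities.
\begin{itemize}
\item If $\kappa=2$, then $q_0=0$, $g_0=-r_0=4p_0$ and $-2p_0=0$.
\item If $\kappa=3$, then $p_0=0$, $g_0=r_0$, $5r_0=-36q_0$ and $r_0=-6q_0$.
\item Otherwise $p_0=q_0=0$, $g_0=(\kappa-2)r_0$ and $((\kappa-2)^2+4)r_0=0$.
\end{itemize}
In each of them all four coefficients vanish. This contradiction proves the claim.

Therefore $s/\sigma$ is constant. If $s=0$, we obtain Case~7. Otherwise $\sigma=1/x$ up to $G^\sim$. Then $G=-4\beta_1x^{-3}$, and~\eqref{c1}, \eqref{c2} become
\[
9\beta_2=1+5\beta_1,\qquad \beta_1^2+9\beta_1+2=12\beta_2.
\]
The solutions are $(\beta_1,\beta_2)=(-\frac13,-\frac2{27})$ and $(-2,-1)$. After the shifts $\tilde u=u+\frac13$ and $\tilde u=u+1$, respectively, \eqref{cub} gives Cases 9 and~10.

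\medskip\noindent{\bf II. Types (G) and (L).}
From now on $\xi_u=0$ and $\xi_{xx}\ne0$. For these two types $\rho=0$. Hence $\xi=c(t)g(x)$, where $h=\delta g^{-2}$, $\delta=\pm1$ and $cg''\ne0$. For the type (G), equation~\eqref{bur} reads
\begin{equation}\label{sep}
\dot c/c=g''/g-2cg'.
\end{equation}
Applying $\p_t\p_x$, we get $\dot c=0$, as required.

For the type (L), take $z=\int g\,dx$ as the independent variable and put $w=g^2$. In the rest of this part primes denote $z$-derivatives. Since $g_x=w'/2$, we have $w''\ne0$. Integration of~\eqref{bur} gives
\[
2a=\tfrac12cw'-c^2w-\dot cz+e(t).
\]
The equation $La=ha$ becomes
\begin{equation}\label{log}
ww'''+\tfrac12w'w''+\delta\frac{w'}w=2c(ww''+w'^2)-2c^2ww'+\ell_1w'-4\dot cw+\ell_2+\frac{\ell_3}w,
\end{equation}
where $\ell_1=2(\dot c/c+e-\dot cz)$, $\ell_2=2\delta c+2(\dot e-\ddot cz)/c$ and $\ell_3=2\delta(\dot cz-e)/c$.

At a finite point $z_0$, no Puiseux solution of~\eqref{log} has unbounded $w'$. Indeed, let $w'$ have order $j-1$ with $j<1$; then $j\ne0$. If $w(z_0)$ is finite and nonzero, the term $ww'''$ cannot be balanced. Otherwise $w\sim C(z-z_0)^j$. Then the first two terms of~\eqref{log} contribute $\frac12C^2j(j-1)(3j-4)(z-z_0)^{2j-3}$, and all other terms have higher order.

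Suppose that $Q$ depends on $t$. If $\dot c\ne0$, use $c$ as the time variable and differentiate~\eqref{log} twice with respect to it. If $\dot c=0$, then $\dot e\ne0$, and we differentiate once with respect to $t$. In both cases, at a fixed time,
\begin{equation}\label{log1}
(w+n_1)w'=n_0w+n_2+n_3/w,
\end{equation}
where $n_0$ is constant and $n_1,n_2,n_3$ are affine in $z$.

If $w$ is algebraic, \eqref{log1} gives $w=O(z)$ at infinity. Then $w'$ is an algebraic function without poles, so it is constant.

If $w$ is transcendental over $\mathbb C(z)$, write~\eqref{log1} as $w'=f(z,w)$. Substitution into~\eqref{log} gives an identity in $z$ and $w$, so every solution of $w'=f$ satisfies~\eqref{log}. A pole of $f$ as a function of $w$ would produce a Puiseux solution with unbounded $w'$. Hence $f$ is a polynomial in $w$. Since $f\to n_0$ as $w\to\infty$, we get $w'=n_0$. Both conclusions contradict $w''\ne0$.

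\medskip\noindent{\bf III. The remaining types: preliminaries and type (E).}
Write $\xi_j=\p_x^j\xi$ and let primes denote $x$-derivatives again. Put $\nu=1/(m-1)$ for (P) and (S), with $m=2$ for (S), and put $\nu=0$ for (E). Let $\mu=1+4\nu$. Then $a=-\nu\rho$, and~\eqref{bur} becomes
\begin{equation}\label{flow}
\xi_t=(\mu\xi_1-\xi^2+2\nu k\xi)'.
\end{equation}
Eliminating $\xi_t$, we find
\begin{equation}\label{Lrho}
L\rho=8\nu\xi_3-4(\xi-2\nu k)\xi_2+2R\xi_1+R'\xi,\qquad R=(4\nu-1)k'+\nu k^2.
\end{equation}
For (P) and (E) the remaining condition is $L\rho=-\gamma h\rho$, where $\gamma=(m-1)\beta$ and $\gamma=\beta$, respectively. Equivalently,
\begin{equation}\label{ode}
2\nu\xi_3=(\xi-2\nu k)\xi_2+2P\xi_1+P'\xi,\qquad P=-\tfrac14(R+\gamma h).
\end{equation}
For (S) it is
\begin{equation}\label{odeS}
hL(h^{-1}L\rho)=-4\beta h^2\rho.
\end{equation}
By~\eqref{flow}, this is an ODE in $x$ with the leading term $32\xi_5$. In all three types $a$ and $b$ are expressed through $\xi$. We may therefore assume that $\xi_t\ne0$.

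Let $\M$ be the algebraic closure of the field of meromorphic germs of functions of~$x$, and let $K=\M(\xi,\xi_1,\dots)$. This finitely generated field carries the commuting derivations $\p_x$ and $\p_t$, and $\p_t\M=0$. Its transcendence degree $d$ over $\M$ is at least~$1$.

For $d=1$ we use the classical distinction between fixed and movable singularities, cf.~\cite{Mat}. The completion of $K$ at a place is $\M((\varepsilon))$, and there are two kinds of places.
\begin{itemize}
\item The place is \emph{fixed} if $\ord\varepsilon'\ge1$. Then $\ord f'\ge\ord f$ for all $f$.
\item Otherwise it is \emph{movable}. Then $X'=1$ can be solved term by term with $\ord X=1-\ord\varepsilon'$, and $x_0=x-X$ is annihilated by $\p_x$. By Taylor's formula, elements of $K$ become Puiseux series in $X=x-x_0$ whose coefficients are functions of $x_0$. Since $\p_t$ commutes with $\p_x$, it acts at fixed $x$ as $v(x_0)\p_{x_0}$.
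\end{itemize}
An element of $K$ without poles belongs to $\M$.

For the type (E), equation~\eqref{ode} reads $\xi_2=-2P\xi_1/\xi-P'$, so $P\ne0$. Differentiate $\xi\xi_2+2P\xi_1+P'\xi=0$ with respect to $t$ and eliminate $\xi_t,\xi_2,\xi_3,\xi_4$. The result is a cubic equation for $\xi_1$ over $\M(\xi)$ with the leading coefficient $-4P\xi^{-2}$. Thus $d=1$.

The element $\xi_1/\xi$ has no pole at a fixed place. At a movable place, a pole of order one would make $\xi_2$ of order $X^{-1}$, which is impossible for a derivative. A weaker pole would mean that $\xi$ is a unit and that $\xi_2$ is more singular than $\xi_1/\xi$, which is also impossible. Hence $\xi_1/\xi\in\M$, that is, $\xi=c(t)g(x)$. Now~\eqref{flow} is~\eqref{sep}, so $\xi_t=0$. This settles the type~(E).

\medskip\noindent{\bf IV. Types (P) and (S): behaviour at infinity.}
We use the following result of Clarkson and Mansfield~\cite[Section~4.1]{CM}, see also~\cite{AHB}. It was obtained by differential elimination over $\mathbb C$: \emph{every regular reduction operator of $u_t=u_{xx}+u^2$, with real or complex coefficients, is equivalent to a Lie symmetry.}

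\begin{lem}\label{inf}
For the types {\rm(P)} and {\rm(S)}, either $\xi_{xxt}=0$, or $m=3$, $d=1$ and $\xi\sim-3/X$ at a movable place.
\end{lem}

\begin{proof}
Give $\xi_j$ the weight $j+1$. Equation~\eqref{ode} or~\eqref{odeS} expresses $\xi_N$, with $N=3$ or $5$, as a polynomial of weight at most $N+1$ in $\xi,\dots,\xi_{N-1}$. Let $V\subset\M^N$ be the irreducible variety with the generic point $(\xi,\dots,\xi_{N-1})$.

\emph{The case $d\ge2$.} The top-weight parts of the equations, and of all their compatibility conditions, are those of the system with $h=1$ and $\beta=0$. For (S), all solutions of the latter system have $\xi_2=0$ by the quoted result. For (P) the system is
\[
\xi_t=\mu\xi_2-2\xi\xi_1,\qquad 2\nu\xi_3=\xi\xi_2,
\]
with the compatibility condition $\xi_2\bigl((1+2\nu)\xi\xi_1-12\nu^2\xi_2\bigr)=0$. If $\xi_2\ne0$, then $\xi_2=c\xi\xi_1$ with $c=(1+2\nu)/(12\nu^2)$. The ODE then gives $\xi_1=(\frac1{2\nu}-c)\xi^2$, whence $c=1/(3\nu)$. So $m=3$, $\xi_1=\xi^2/3$ and $\xi_2=2\xi^3/9$.

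Therefore the boundary of $V$ in the weighted projective space lies in the union of the line $\xi_2=\dots=\xi_{N-1}=0$ and at most one point. This boundary has pure dimension $d-1$. Hence $d=2$ and the boundary is the line. By the Nullstellensatz, some power of each $\xi_j$, $2\le j<N$, is equal on $V$ to a polynomial of lower weight. It follows that $\xi$ and $\xi_1$ are algebraically independent and that $\xi_2$ is integral over $\M[\xi,\xi_1]$. Moreover, after the substitution $\xi=\Lambda Z$, $\xi_1=\Lambda^2$, every branch of $\xi_2$ is $o(\Lambda^3)$ as $\Lambda\to\infty$.

Let $\Lambda^\omega Y(Z)$, $\omega<3$, be the leading term of a branch of maximal growth. By maximality, $Y\ne0$ is integral over $\M[Z]$. Suppose that $\omega>0$. To leading order,
\[
\p_x=\Lambda\p_Z,\qquad \p_t=-2\xi_1(\xi\p_\xi+\xi_1\p_{\xi_1})=-\Lambda^2(Z\p_Z+\Lambda\p_\Lambda).
\]
By~\eqref{flow}, $\p_t\xi_2=\mu\xi_4-6\xi_1\xi_2-2\xi\xi_3+2\nu(k\xi)'''$. The terms of order $\Lambda^{\omega+2}$ give
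\[
\mu Y_{ZZ}-ZY_Z+(\omega-6)Y=0.
\]
Thus every conjugate of $Y$ is of order $Z^{\omega-6}$ at $Z=\infty$ and tends to zero there. The coefficients of the minimal polynomial of $Y$ are polynomials in $Z$, so they vanish. This contradicts $Y\ne0$.

Hence $\omega\le0$. The coefficients of the minimal polynomial of $\xi_2$ then have weight zero. So $\xi_2\in\M$ and $\xi_{xxt}=0$.

\emph{The case $d=1$.} If $\xi_2\notin\M$, then $\xi_2$ has a pole at some place.

Suppose that the place is fixed. Then $\xi$ and $\xi_1$ have poles too, and $\xi_j=O(\xi)$ for all $j$. By~\eqref{Lrho}, $L\rho\sim-4\xi\xi_2$. For (P) this contradicts $L\rho=-\gamma h\rho=O(\xi)$. For (S) we have $b=-L\rho/(2h)$, so $j=\ord b/\ord\xi>1$. Since $\xi_t/\xi\sim-2\xi_1$ and $\p_t$ is $\M$-linear, $b_t/b\sim-2j\xi_1$. Hence $Lb\sim2(1-j)\xi_1b$, which contradicts $Lb=2\beta h\rho=O(\xi)$.

So the place is movable. Let $CX^j$ be the first term of $\xi$ whose exponent is not a nonnegative integer; then $j<2$. If $j>-1$, then $\xi_N$ is more singular than every monomial of weight at most $N+1$ in lower derivatives, contrary to the ODE. If $j\le-1$, then~\eqref{flow} forces $j=-1$ and $C=-\mu\ne0$. Now $\rho\sim2\mu X^{-2}$, and $L$ multiplies a leading term $X^{-i}$ by $(2\mu-i(i+1))X^{-2}$. For (P) this requires $\mu=3$, that is, $m=3$. For (S) we have $\mu=5$. The factors for $i=2$ and $i=4$ are then nonzero, so~\eqref{odeS} fails.
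\end{proof}

\noindent{\bf V. The movable pole for $m=3$.}
Here $\nu=\frac12$ and $\xi=-3X^{-1}+\sum_{j>-1}c_jX^j$. In~\eqref{ode}, $c_j$ first occurs with the factor $j^3-j+6>0$. Hence only integer exponents occur, and the series is determined by $k$ and $P$. With all functions evaluated at $x_0$, we get
\begin{gather*}
c_0=k,\quad c_1=k'+P,\quad 4c_2=k''+P',\\
66c_4=\tfrac14k''''+6Pc_2+3P'c_1+kP''-\tfrac12P'''.
\end{gather*}
Equation~\eqref{flow} reads $(3\xi_1-\xi^2+k\xi+v\xi)'=v\sum c_j'X^j$. Its terms with $X^{-2}$, $X^0$ and $X^2$ give
\[
v=k,\qquad 8c_2=k'',\qquad 144c_4=k''''-kk'''-k'k''-2k''c_1.
\]
Comparing the two expressions for $c_2$, and then those for $c_4$, we find
\begin{equation}\label{m3}
4P=\kappa-2k',\qquad k''''-kk'''-3k'k''+4Pk''=0,
\end{equation}
where $\kappa$ is constant. Also $k=v\ne0$, because $\xi_t\ne0$.

Put $y=\gamma h$ and $z=y+k'$. By the definition of $P$, we have $k'=y+\frac12k^2+\kappa$. Therefore $y'=ky$, $k''=kz$ and $z'=k(y+z)$. The second equation of~\eqref{m3}, divided by $k$, becomes
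\[
-2z^2+8yz-7y^2+\kappa(z-2y)=0.
\]
If $\gamma\ne0$, then $y$ is nonconstant and $z=y(\ln|y|+{\rm const})$, which satisfies no algebraic relation with $y$. Hence $\gamma=0$. Then $z=k'$ is constant, and so is $k^2=2(k'-\kappa)$.

Up to $G^\sim$ we thus have $k=2$, $B=u^3$ and $P=-\frac12$. All $c_j$ are constant, so $\xi=2+\Xi(x-2t)$. Equations~\eqref{flow} and~\eqref{ode} read $3\Xi''=2\Xi\Xi'$ and $\Xi'''=\Xi\Xi''-\Xi'$. For nonconstant $\Xi$ they are equivalent to $3\Xi'=\Xi^2-\frac92$. This is Case~6.

\medskip\noindent{\bf VI. The case $\xi_{xxt}=0$.}
We show that this case is impossible for (P) and (S) when $\xi_t\neq0$ and $\xi_{xx}\ne0$. Put
\[
\lambda=\xi_t,\qquad \theta=\nu k,\qquad \zeta=\xi-\theta,\qquad S=\mu\theta'+\theta^2.
\]
Then $\lambda$ is affine in $x$, and~\eqref{flow} and its $t$-derivative read
\begin{equation}\label{zeta}
\lambda=(\mu\zeta'-\zeta^2+S)',\qquad \lambda_t=-2(\zeta\lambda)'.
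\end{equation}
So $\zeta\lambda$ is a polynomial in $x$ of degree at most two. Thus $\zeta$ is affine up to a possible simple pole at the zero of $\lambda$. The polar part does not depend on $t$, since $\zeta_t=\lambda$. There are two possibilities.
\begin{itemize}
\item[(a)] The function $\lambda$ has a zero independent of $t$, which we place at $x=0$. Then $\zeta=\alpha(t)x+\alpha_0+\alpha_{-1}/x$ with $\dot\alpha\ne0$ and constants $\alpha_0$, $\alpha_{-1}$. As $S_t=0$, \eqref{zeta} gives $\alpha_0=0$, $S=q_2x^2+q_0+q_{-2}x^{-2}$ and $\dot\alpha=2q_2-2\alpha^2$.
\item[(b)] There is no such zero. Then $\zeta$ is affine and $S$ is a polynomial of degree at most two.
\end{itemize}
Call a point $x_0\in\mathbb C$ \emph{ordinary} unless (a) holds and $x_0=0$.

Fix a generic $t$ and consider the field $\mathbb C(x,\theta)$, which is closed under $\p_x$ by the definition of $S$. If $\beta\ne0$, this field contains $h$ for (P) and $h^2$ for (S), by~\eqref{ode} and~\eqref{odeS}. The orders of $h$ and $h^2$ at a place can be read from $h'/h=k$. For (P), the $t$-derivative of~\eqref{ode} is
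\begin{equation}\label{dt}
\lambda\xi_2+2\lambda'P+\lambda P'=0.
\end{equation}

\smallskip\noindent{\bf VI.1.} \emph{The function $\theta$ is a linear combination of $x$, $1$ and $x^{-1}$, and it is affine in the case~{\rm(b)}.}

Let $\mu=0$, so that $m=-3$ and $\theta^2=S$. If $S$ is not the square of a rational function, it has a simple zero at an ordinary point $x_0$. There $\xi_3$ has order $X^{-5/2}$, where $X=x-x_0$, whereas the right-hand side of~\eqref{ode} is $O(X^{-3/2})$. So $S$ is a square, and the claim follows.

Let $\mu\ne0$. If $\theta$ is transcendental over $\mathbb C(x)$, then $\theta=\infty$ is a movable place over the algebraic closure of $\mathbb C(x)$. Suppose that this is so, or that $\theta$ is algebraic with a pole at an ordinary point. In both situations the Riccati equation for $\theta$ gives
\[
\xi\sim\theta\sim\mu X^{-1},\qquad k\sim(m+3)X^{-1},
\]
and we may assume that $\lambda(t,x_0)\ne0$. If $m\ne-1$, then
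\[
\rho\sim\mu(m+1)X^{-2},\qquad L\rho\sim-(6+2\mu)X^{-2}\rho,
\]
where $6+2\mu\ne0$ because $m\neq0$. Each type now leads to a contradiction.
\begin{itemize}
\item For (S), we have $L\rho\sim-240X^{-4}$. The left-hand side of~\eqref{odeS} is $\sim-100X^{-2}L\rho$, while the right-hand side is $O(X^8)$.
\item For (P) with $m\ne-1$, we get $\gamma h\sim(6+2\mu)X^{-2}$, so $m+3=-2$. Then $\mu=\frac13$ and $R\sim-4X^{-2}$, whence $P\sim-\frac23X^{-2}$. But~\eqref{dt} requires $P\sim-\xi_1\sim\frac13X^{-2}$.
\item For $m=-1$, we have $P=-\theta'+\frac12S-\frac14\gamma h$, and~\eqref{dt} becomes
\[
\lambda(\zeta''+\tfrac12S'-\tfrac14\gamma h')+2\lambda'P=0.
\]
Only $P$ has a pole here, so $\lambda'=0$. Thus (b) holds and $\gamma h'=2S'$. If $S'=0$, then~\eqref{zeta} gives $\zeta'=0$ and $\lambda=0$. So $S$ is a nonconstant polynomial and $h$ is a polynomial. But then $\theta\to0$ and $S\to0$ at infinity.
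\end{itemize}
Hence $\theta$ is algebraic and, by the Riccati equation, holomorphic at all ordinary points. In the case (b) it is a polynomial of degree at most one.

In the case (a) it is a Laurent polynomial in a root of $x$, and the Riccati equation confines the exponents to $[-1,1]$. Let $j_1$ be the largest exponent. If $j_1>-1$, then $x^{2j_1}$ must occur in $S$, so $j_1\in\{0,1\}$. If there were noninteger exponents, the largest of them, $j$, would give an uncancelled term $x^{j_1+j}$ in $\theta^2$. This proves the claim.

\smallskip\noindent{\bf VI.2.}
In the case (b) we now have $\xi_{xx}=0$, a contradiction. In the case (a), after a shift of $\alpha$ by a constant,
\[
\xi=\alpha(t)x+C_0+C/x,\qquad k=k_1x+k_0+n/x,\qquad C\ne0,
\]
and $\dot\alpha+2\alpha^2$ is affine in $\alpha$. Since $\alpha$ is nonconstant, we can split equations with respect to it. The coefficient of $\alpha$ in $\rho$ is $xk+2$. By~\eqref{Lrho},
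\[
L\rho=\alpha r_1(x)+r_0(x),\qquad r_1=-8Cx^{-2}+O(x^{-1})\quad(x\to0).
\]

For (P) we need $r_1=-\gamma h(xk+2)$. The function $h(xk+2)$ has order $n$ at $x=0$ if $n\ne-2$, and order at least $-1$ if $n=-2$. Its order is never $-2$, a contradiction.

For (S), the term with $x^{-3}$ in~\eqref{flow} gives $C=2n-5$. Then~\eqref{Lrho} gives $r_0=-4C(n-1)(n-2)x^{-4}+O(x^{-3})$. Using $L=\p_t-\p_x^2+2\alpha-2Cx^{-2}$, we find that the left-hand side of~\eqref{odeS} equals
\[
\alpha\bigl(48C(2n-1)x^{-4}+O(x^{-3})\bigr)+4C(n-1)(n-2)(n^2+13n+10)x^{-6}+O(x^{-5}),
\]
where the remainders do not involve $\alpha$. On the right-hand side, the coefficient of $\alpha$ is $-4\beta h^2(xk+2)$, whose order is never $-4$. So $n=\frac12$. The part free of $\alpha$ then has order $-6$ on the left and is $O(x^{-1})$ on the right. This last contradiction completes the proof of Theorem~\ref{main}.\qed

\section{Conclusion}

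Tables 1--3 describe all regular reduction operators, Lie and non-Lie, of the class~\eqref{eq}. Table~1 adds the equation $u_t=u_{xx}-2x^{-2}u\ln u$ to the classification of~\cite{VZ}, and Tables 2 and~3 solve the problem on nonclassical symmetries posed there. In Cases 2--5 of Table~2 the coefficient $h$ is specified by a system of ODEs, which we have not integrated in closed form. The proof of Theorem~\ref{main} uses analyticity, and we do not know whether merely smooth coefficients allow further time-dependent operators.

\end{document}
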